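# Which groups force a measurable relation algebra to be representable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Givant's Group Frame Theorem constructs measurable set relation algebras from systems of groups. We determine for which finite solvable groups the converse holds: it holds exactly when no quotient of any of the groups has a central subgroup $\mathbb Z_p^3$. The same condition characterizes the abelian groups, and the finitely generated nilpotent groups, that force an atomic measurable algebra to be representable. For arbitrary groups, 2-distributivity of the normal subgroup lattice suffices. Two examples show that solvability and atomicity cannot be omitted.

## 1. Introduction

A relation algebra $\mathfrak A$ is *measurable* if its identity is the sum of a set $I$ of atoms such that each square $x;1;x$, for $x\in I$, is a sum of functional elements. The nonzero functional elements below $x;1;x$ form a group $G_x$, whose order is the *measure* of $x$. We call the $G_x$ the *groups of* $\mathfrak A$.

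The Group Frame Theorem of Givant [G] associates with every group frame a complete, atomic, measurable set relation algebra, called a *full group relation algebra*. We call $\mathfrak A$ *framed* if its completion is isomorphic to one of these. Framed algebras are representable. We ask which conditions on the groups force a measurable algebra to be framed, or at least representable.

### Previous results

- Maddux [M] proved that pair-dense relation algebras are representable. This covers measures at most 2.
- Andréka and Givant [AG2] proved that a measurable algebra with finite cyclic groups is framed.
- They announced the same conclusion for products of two finite cyclic groups, and for groups whose chains of normal subgroups have at most three terms. They also announced representability when all measures are at most 7. See [GA1] and the introduction of [AG2]; the proofs are not given there.
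- They constructed a nonrepresentable algebra with all groups $\mathbb Z_2^3$ [AG1]. Andréka, Givant and Németi [AGN] constructed unframed algebras with all groups $F^3$, for any nontrivial abelian group $F$.

For the related quasiregular coherent configurations, which are represented from the outset, Hirasaka, Kim and Ponomarenko [HKP] proved schurity and separability when the normal subgroup lattices are distributive.

### New results

Following Huhn [H], a lattice of normal subgroups is *2-distributive* if it satisfies
$$A\cap B_1B_2B_3=(A\cap B_1B_2)(A\cap B_1B_3)(A\cap B_2B_3).\tag{1}$$
We call a group 2-distributive if its lattice of all normal subgroups is. A group *has a central cube* if one of its quotients has a central subgroup isomorphic to $\mathbb Z_p^3$ for some prime $p$. Scaffolds are recalled in Section 2.

**Theorem A.** *Let $\mathfrak A$ be an atomic measurable relation algebra whose groups, finite or infinite, are 2-distributive. Then:*

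1. *every scaffold on a finite subset of $I$ extends to any further element of $I$;*
2. *$\mathfrak A$ is representable;*
3. *$\mathfrak A$ is framed if $I$ is countable or all its groups are finite.*

*Conversely, if $G$ is not 2-distributive, then assertion 1 fails in a full group relation algebra whose groups are all isomorphic to $G$.*

This contains all the positive results on measurable algebras listed above, including the announced ones. It also covers, for example, all metacyclic groups, $\mathbb Z^2$ and $\mathbb Q^2$ (Corollary 4.2).

**Theorem B.** *Let $\mathcal K$ be either a class of finite solvable groups, or a class of groups each of which is abelian or finitely generated nilpotent. Assume $\mathcal K$ is closed under isomorphism. The following are equivalent.*

- *(a) No member of $\mathcal K$ has a central cube.*
- *(b) Every atomic measurable relation algebra with groups in $\mathcal K$ is representable.*
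- *(c) Every such algebra with $|I|=6$ is representable.*

*For finite solvable groups, these conditions are also equivalent to:*

- *(d) Every measurable relation algebra with groups in $\mathcal K$ is framed.*

*For an arbitrary class of nilpotent groups, (a) holds if and only if every atomic measurable algebra with groups in the class and with $I$ countable is framed.*

The positive part goes beyond Theorem A. For $n\ge3$, the group $\mathbb Z_3^n\rtimes\mathbb Z_2$, with $\mathbb Z_2$ acting by inversion, has no central cube but is not 2-distributive.

**Corollary C.** *Let $S$ be a set of positive integers. Every measurable relation algebra whose measures lie in $S$ is representable if and only if every member of $S$ is cube-free.*

**Theorem D.**

1. *There is a finite nonrepresentable measurable relation algebra such that every quotient of each of its groups has trivial centre.*
2. *There is a nonatomic, nonrepresentable measurable relation algebra whose groups are all infinite cyclic.*

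Thus the criterion in Theorem B does not extend to all finite groups. We do not obtain an exact criterion for finite nonsolvable groups.

## 2. Scaffolds

Let $\mathfrak A$ be atomic and measurable. Let $A_{xy}$ be the set of atoms below $x;1;y$, so that $A_{xx}=G_x$. The condition $A_{xy}\ne\varnothing$ is an equivalence relation on $I$.

For atoms $a,b$, write $ab$ for the set of atoms below $a;b$. We extend this product to sets of atoms and identify an atom with its singleton. The product is associative and satisfies the cycle law
$$c\in ab\iff a\in cb^\smile\iff b\in a^\smile c.$$
If $a\in A_{xy}$ and $b\in A_{yz}$, then $ab$ is a nonempty subset of $A_{xz}$. The groups $G_x$ and $G_y$ act on $A_{xy}$ by left and right multiplication [GA2, §3].

A *scaffold on* $J\subseteq I$ is a choice of $a_{xy}\in A_{xy}$, for all equivalent $x,y\in J$, such that
$$a_{xx}=x,\qquad a_{yx}=a_{xy}^\smile,\qquad a_{xz}\in a_{xy}a_{yz}.$$
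Different equivalence classes do not interact, so when extending a scaffold we may work in one class. We use the following results of Givant and Andréka.

**Theorem 2.1** ([GA2]). *A measurable relation algebra with finite groups is atomic. An atomic measurable relation algebra is framed if and only if it has a scaffold on $I$, and this holds if and only if it is completely representable.*

We also recall some elementary structure from [GA2]. For $a,a'\in A_{xy}$, the cycle law gives $ga=a'$ if and only if $g\in a'a^\smile$. Hence $G_x$ is transitive on $A_{xy}$, and the stabilizer of $a$ is $aa^\smile$. The right action of $G_y$ is also transitive and commutes with the left action. Therefore
$$H_{xy}:=aa^\smile$$
is independent of $a$ and is normal in $G_x$. The two actions induce commuting regular actions of $G_x/H_{xy}$ and $G_y/H_{yx}$. Each $a$ thus defines an isomorphism $\varphi_a$ between these quotients, by $ga=a\varphi_a(g)$.

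**Lemma 2.2.** *Let $(a_{xy})$ be a scaffold on $J$, and let $w\notin J$ be equivalent to the elements of $J$. Choose $b_x\in A_{wx}$, and put*
$$N_x=H_{wx},\qquad C_{xy}=b_xa_{xy}b_y^\smile\subseteq G_w.$$
*Then $C_{xy}$ is a coset of $N_xN_y$, and any representatives $c_{xy}\in C_{xy}$ satisfy*
$$c_{xy}c_{yz}\equiv c_{xz}\pmod{N_xN_yN_z}.\tag{2}$$
*For $g_x\in G_w$, the atoms $a_{wx}=g_xb_x$ extend the scaffold if and only if*
$$c_{xy}\equiv g_x^{-1}g_y\pmod{N_xN_y}\quad\text{for all }x,y\in J.\tag{3}$$

*Proof.* If $g\in C_{xy}$, the cycle law gives $a_{xy}\in b_x^\smile gb_y$, so $C_{xy}\subseteq N_xgN_y$. The reverse inclusion follows from $N_xb_x=b_x$ and $N_yb_y=b_y$. Since $y\in b_y^\smile b_y$ and $a_{xz}\in a_{xy}a_{yz}$, we have $C_{xz}\subseteq C_{xy}C_{yz}$. This is (2).

The condition $a_{wy}\in a_{wx}a_{xy}$ is equivalent to
$$w\in a_{wx}a_{xy}a_{wy}^\smile=g_xC_{xy}g_y^{-1},$$
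which is (3). On setting $a_{xw}=a_{wx}^\smile$ and $a_{ww}=w$, the other scaffold conditions follow from the cycle and identity laws. ∎

## 3. A Chinese remainder theorem for cocycles

For distributive lattices of subgroups of an abelian group, the next lemma is contained in Maszczyk [Ma].

**Lemma 3.1.** *Let $\mathcal L$ be a 2-distributive sublattice of the normal subgroup lattice of a group $D$. Suppose that $\mathcal L$ contains $1$ and $D$ and is closed under unions of nonempty chains. Let $J$ be finite, let $N_x\in\mathcal L$ for $x\in J$, and let $c_{xy}\in D$ satisfy (2) for all $x,y,z\in J$. Then (3) has a solution in $D$.*

*Proof.* Call $K\in\mathcal L$ *good* if (3) is solvable with the moduli $KN_xN_y$. Suppose that $1$ is not good.

**Reduction.** Since $J$ is finite, a solution for the union of a chain is a solution for some member of the chain. By Zorn's lemma there is a maximal $K$ that is not good. Pass to $D/K$, to the interval of $\mathcal L$ above $K$, and to the subgroups $N_xK/K$. We may then assume that every nontrivial member of $\mathcal L$ is good, while $1$ is not. As $D$ is always good, $D\ne1$.

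Consider the finitely many intersections of subgroups of the form $N_xN_y$, including the empty intersection $D$. Let $M$ be minimal among the nontrivial ones. For all $x,y\in J$, possibly equal, we have
$$M\le N_xN_y\quad\text{or}\quad M\cap N_xN_y=1.$$
Write $x\sim y$ in the second case. This relation is symmetric, and $x\sim y$ implies $x\sim x$.

Since $M$ is good, there are $h_x\in D$ with $h_xc_{xy}h_y^{-1}\in MN_xN_y$. Replace $c_{xy}$ by an element of $M$ congruent to $h_xc_{xy}h_y^{-1}$ modulo $N_xN_y$. This affects neither (2) nor the solvability of (3). So assume that all $c_{xy}$ lie in $M$.

**Claim.** *If $q\sim r\sim s\sim t$, then $q\sim s$ or $r\sim t$.*

Otherwise $M\le N_qN_s$ and $M\le N_rN_t$. Put
$$P=N_q\cap MN_s,\qquad R=N_t\cap MN_r.$$
The modular law gives $PN_s=MN_s$ and $RN_r=MN_r$. Hence $P\le N_rN_sR$, and (1) gives
$$P=(P\cap N_rN_s)(P\cap N_sR)(P\cap N_rR).$$
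By the modular law and the relations $s\sim t$ and $q\sim r$,
$$P\cap N_sR\le MN_s\cap N_sN_t=N_s,\qquad P\cap N_rR\le N_qN_r\cap MN_r=N_r.$$
Thus $M\le PN_s\le N_rN_s$, contrary to $r\sim s$. This proves the claim.

**Solving the congruences.** Consider the graph $\sim$ on $\{x:x\sim x\}$. Each component has a vertex adjacent to all its vertices, by the standard argument for trivially perfect graphs. Indeed, choose $r$ in the component with the largest neighbourhood. If $r$ is not adjacent to the whole component, there are $s,t$ with $r\sim s\sim t$ and $r\not\sim t$. By the claim, every neighbour of $r$ is a neighbour of $s$. So is $t$, contradicting the choice of $r$.

Fix such an $r$ in each component and put $g_x=c_{rx}$ on that component. Put $g_x=1$ if $x\not\sim x$. If $x\not\sim y$, then (3) holds because both sides lie in $M\le N_xN_y$. If $x\sim y$, then $r,x,y$ are pairwise adjacent, so (2) and (1) give
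$$c_{rx}c_{xy}c_{ry}^{-1}\in M\cap N_rN_xN_y=1.$$
Again (3) holds. Hence $1$ is good, a contradiction. ∎

**Proof of Theorem A.** Assertion 1 follows from Lemmas 2.2 and 3.1, with $\mathcal L$ the lattice of all normal subgroups of $G_w$.

If $I$ is countable, successive extensions give a scaffold on $I$. If all groups are finite, all the sets $A_{xy}$ are finite. Every finite subset of $I$ has a scaffold, so compactness gives one on $I$. Theorem 2.1 now proves assertion 3.

For assertion 2, take a countable elementary subalgebra $\mathfrak B$ of $\mathfrak A$. Being atomic and measurable is a first-order property: it says that the algebra is atomic and every atom below the square of a subidentity atom is functional. For each $n$, assertion 1 for scaffolds on $n$ atoms is also first-order. Therefore $\mathfrak B$ has a scaffold on its countable set of subidentity atoms, and is representable. Representable relation algebras form an equational class [T], so $\mathfrak A$ is representable.

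For the converse, suppose (1) fails in $G$. Choose normal subgroups $N_1,\dots,N_4$ and an element $a\in N_4\cap N_1N_2N_3$ outside
$$Y=(N_4\cap N_1N_2)(N_4\cap N_1N_3)(N_4\cap N_2N_3).$$
Put $N_0=1$. Take five copies of $G$, indexed by $0,\dots,4$, with $H_{xx}=1$, with $H_{xy}=N_xN_y$ for $x\ne y$, and with quotient isomorphisms induced by the identity. Since $H_{xy}H_{xz}=H_{xy}H_{yz}$, this is a group frame. In its algebra, $A_{xy}=G/H_{xy}$ and atoms multiply as cosets [G, §§3–4].

The elements $c_{12}=a$, $c_{21}=a^{-1}$, and $c_{xy}=1$ otherwise, define a scaffold on $\{1,2,3,4\}$. An extension to $0$ would give a solution of (3). Multiplying on the left, we may assume $g_4=1$. Changing each $g_x$ modulo $N_x$, we may then assume that all $g_x$ lie in $N_4$. Now $g_1^{-1}g_3$, $g_3^{-1}g_2$ and $a^{-1}g_1^{-1}g_2$ all lie in $Y$. Hence $a\in Y$, a contradiction. ∎

## 4. Groups without a central cube

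The following is a group-theoretic counterpart of Huhn's description of the modular lattices that fail (1).

**Lemma 4.1.** *Let $A,B_1,B_2,B_3,X,Y$ be normal subgroups of $G$ with*
$$(A\cap B_1B_2)(A\cap B_1B_3)(A\cap B_2B_3)\le Y\le X\le A\cap B_1B_2B_3.$$
*Then some quotient of $G$ has a normal subgroup isomorphic to $(X/Y)^3$, compatibly with conjugation by $G$.*

*Proof.* Put $K_i=YB_jB_k$ for $\{i,j,k\}=\{1,2,3\}$. Then $X\cap K_i=Y(X\cap B_jB_k)=Y$. Consider the homomorphism $G\to\prod_iG/K_i$. Given $x\in X$, write $x=b_1b_2b_3$ with $b_i\in B_i$. The image of $b_i$ is $xK_i$ in coordinate $i$ and is trivial in the other two coordinates. So the image of $G$ contains $\prod_iXK_i/K_i\cong(X/Y)^3$. ∎

**Corollary 4.2.** *Each of the following conditions implies that $G$ is 2-distributive:*

1. *$G$ has finite cube-free order;*
2. *every finitely generated subgroup of $G$ is generated by two elements;*
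3. *chains of normal subgroups of $G$ have at most three terms;*
4. *$G$ is nilpotent and has no central cube.*

*Proof.* Suppose (1) fails, with left side $X_0$ and right side $Y_0<X_0$. Apply Lemma 4.1 to $X_0/Y_0$. The resulting subgroup $(X_0/Y_0)^3$ contradicts condition 1 by its order, condition 2 because it has a section $\mathbb Z_p^3$, and condition 3 because its three factors are normal in the quotient.

If $G$ is nilpotent, $X_0/Y_0$ contains a nontrivial cyclic subgroup $X/Y_0$ central in $G/Y_0$. Choose $Y\ge Y_0$ of prime index in $X$. Lemma 4.1 gives a central cube. ∎

We next use P. Hall's theory of finite solvable groups [Ha; DH, Chapter I, §§4–5]. A *complement system* of such a group $G$ is a family $(P_p)$ consisting of one Hall $p'$-subgroup for each prime $p$. Its *normalizer* is $D=\bigcap_pN_G(P_p)$. We need the following facts.

- **(H1)** Complement systems exist, and any two are conjugate.
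- **(H2)** For $N\trianglelefteq G$, the family $(P_pN/N)$ is a complement system of $G/N$, with normalizer $DN/N$.
- **(H3)** For a chief factor $X/Y$ of $G$, the index $|D\cap X:D\cap Y|$ equals $|X/Y|$ if the factor is central, and equals $1$ otherwise.

**Lemma 4.3.** *With this notation, $N\mapsto D\cap N$ is a lattice homomorphism on the normal subgroups of $G$. If $G$ has no central cube, its image is 2-distributive.*

*Proof.* Intersections are preserved. For normal subgroups $N,N'$, the $G$-isomorphism $NN'/N'\cong N/(N\cap N')$ matches central chief factors. By (H3),
$$|D\cap NN':D\cap N'|=|D\cap N:D\cap N\cap N'|.$$
Comparing orders gives $D\cap NN'=(D\cap N)(D\cap N')$.

If the image is not 2-distributive, the two sides of some instance of (1) in $G$ have different intersections with $D$. By (H3) there is a central chief factor between them. It has prime order, so Lemma 4.1 gives a central cube. ∎

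**Proposition 4.4.** *A measurable relation algebra whose groups are finite, solvable and without central cubes is framed.*

*Proof.* The algebra is atomic by Theorem 2.1. Fix a complement system $(P_{x,p})_p$ of each $G_x$, with normalizer $D_x$. Call $a\in A_{xy}$ *admissible* if
$$P_{x,p}\,a=a\,P_{y,p}\quad\text{for all }p.$$
Subidentity atoms are admissible. If $a$ is admissible, so are $a^\smile$ and $ga$ for $g\in D_x$.

Every nonempty $A_{xy}$ contains an admissible atom. Indeed, take any $a\in A_{xy}$ and pull back the chosen system of $G_y/H_{yx}$ by $\varphi_a$. By (H1) and (H2), there is $g\in G_x$ with $g^{-1}P_{x,p}\,ga=aP_{y,p}$ for all $p$. Then $ga$ is admissible.

We show that a finite scaffold of admissible atoms extends admissibly to any $w$. In Lemma 2.2, choose the $b_x$ admissible. Then $P_{w,p}C_{xy}=C_{xy}P_{w,p}$ for every $p$. So $C_{xy}$, as an element of $G_w/N_xN_y$, normalizes the image of the complement system. By (H2) we may choose $c_{xy}\in C_{xy}\cap D_w$.

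By Lemma 4.3, these elements satisfy (2) in $D_w$ with the subgroups $D_w\cap N_x$ in place of $N_x$. Apply Lemma 3.1 to the finite 2-distributive lattice $\{D_w\cap N:N\trianglelefteq G_w\}$. It gives a solution of (3) with all $g_x\in D_w$. The admissible atoms $g_xb_x$ extend the scaffold.

Thus every finite subset of $I$ has a scaffold. Compactness and Theorem 2.1 finish the proof. ∎

## 5. Groups with a central cube

Our counterexamples use the idea of shifting relative multiplication from [AG1]. We formulate it in terms of groupoids, composing arrows from left to right. In subscripts and arguments, $xyz$ abbreviates the set $\{x,y,z\}$ where a set is required.

**Lemma 5.1.** *Let $I$ be finite. For every nonempty $\sigma\subseteq I$, let $\mathcal G_\sigma$ be a connected groupoid with object set $\sigma$. Suppose we have a commuting system of functors $\mathcal G_\sigma\to\mathcal G_\tau$, for $\sigma\subseteq\tau$, which are inclusions on objects and are surjective on each hom-set. Put*
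$$G_x=\mathcal G_x(x,x),\qquad H_x(\sigma)=\ker\bigl(G_x\to\mathcal G_\sigma(x,x)\bigr),$$
*and assume that*
$$H_x(\sigma)=\prod_{y\in\sigma}H_x(xy)\qquad(x\in\sigma).\tag{4}$$
*Let $A_{xy}=\mathcal G_{xy}(x,y)$. Define converse by inversion. For $a\in A_{xy}$ and $b\in A_{yz}$, let their product be the set of $c\in A_{xz}$ equal to their composite in $\mathcal G_{xyz}$. Let all other products be empty.*

*Then the power set of $\bigsqcup A_{xy}$ is a complete atomic measurable relation algebra with groups $G_x$, $x\in I$.*

*Proof.* The identity, involution and cycle laws follow directly from the groupoid laws. For associativity, take $a\in A_{xy}$, $b\in A_{yz}$, $c\in A_{zw}$ and $d\in A_{xw}$. We claim that $d\in(ab)c$ if and only if $d=abc$ in $\mathcal G_{xyzw}$.

Necessity is clear. For sufficiency, choose $e_1,e_2\in A_{xz}$ with $e_1=ab$ in $\mathcal G_{xyz}$ and $e_2=dc^{-1}$ in $\mathcal G_{xzw}$. Write $e_1=ge_2$ with $g\in G_x$. Then $g\in H_x(xyzw)$. By (4), $g=g_1g_2$ with $g_1\in H_x(xyz)$ and $g_2\in H_x(xzw)$. The atom $e=g_1^{-1}e_1=g_2e_2$ satisfies $e\in ab$ and $d\in ec$.

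Taking converses gives the same description of $a(bc)$. Finally, every atom in $A_{xx}=G_x$ is functional. ∎

**Proposition 5.2.** *Suppose a quotient $\bar G$ of an arbitrary group $G$ has a central subgroup $V\cong\mathbb Z_p^3$. Then there is a complete atomic measurable relation algebra with $|I|=6$ and all groups isomorphic to $G$ that is not framed. If some homomorphism from $\bar G$ to a compact Hausdorff group is injective on $V$, this algebra is not representable.*

*Proof.* **Construction.** Write $V$ additively, with basis $e_1,e_2,e_3$. Let $I=\{1,\dots,6\}$ and
$$v_1=0,\quad v_2=e_1,\quad v_3=e_2,\qquad v_{i+3}=v_i+e_3\quad(i=1,2,3).$$
Let $V_\sigma$ be the span of the differences $v_x-v_y$ with $x,y\in\sigma$. Each hom-set of $\mathcal G_\sigma$ is a copy of $G$ if $|\sigma|=1$, and of $\bar G/V_\sigma$ otherwise.

Composition is group multiplication, except when $\sigma=\{1,2,3\}$. In that case the composite of $g:x\to y$ and $h:y\to z$ is $ghc_{xyz}$, where
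$$c_{xyz}=f_{xy}+f_{yz}-f_{xz},\qquad f_{12}=e_3=-f_{21},\qquad f_{xy}=0\text{ otherwise}.$$
This is a groupoid, since $g\mapsto gf_{xy}$ turns its composition into ordinary multiplication. The shift $c_{xyz}$ vanishes when two indices coincide, and $V_\tau=V$ whenever $\tau\supsetneq\{1,2,3\}$. Hence the quotient maps are functors. Condition (4) follows from $V_\sigma=\sum_{y\in\sigma}V_{xy}$. Lemma 5.1 gives an algebra $\mathfrak A$.

For increasing triples we have $c_{123}=e_3$, and we set all other $c_{xyz}$ equal to $0$.

**The obstruction.** We claim that in no group $C$ containing $V$ as a central subgroup are there elements $g_{xy}$, for $x<y$, with
$$g_{xz}\equiv g_{xy}g_{yz}c_{xyz}\pmod{V_{xyz}}\qquad(x<y<z).\tag{5}$$
Given such elements, put $h_1=1$ and $h_x=g_{1x}$ for $x>1$. By (5), the elements $b_{xy}=h_xg_{xy}h_y^{-1}$ lie in $V$. Since $V$ is central,
$$-c_{xyz}\equiv b_{xy}+b_{yz}-b_{xz}\pmod{V_{xyz}}.\tag{6}$$

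We sum these congruences with weights of the kind used for stresses in rigidity theory. Extend scalars to $\mathbb F_{p^2}$. Choose nonzero $\mu_1,\mu_2,\mu_3$ with sum zero, and put $\mu_{i+3}=-\mu_i$. Then $\sum\mu_x=0$ and $\sum\mu_xv_x=0$. The functional
$$\omega_{xyz}(u)=\mu_x\mu_y\mu_z\det(v_y-v_x,\,v_z-v_x,\,u)$$
vanishes on $V_{xyz}$ and is alternating in $x,y,z$. Apply it to (6) and sum over $x<y<z$. The left side is $-\mu_1\mu_2\mu_3\ne0$. The right side is
$$\sum_{x<y}\sum_{z\in I}\omega_{xyz}(b_{xy})
=\sum_{x<y}\mu_x\mu_y\det\Bigl(v_y-v_x,\ \sum_z\mu_z(v_z-v_x),\ b_{xy}\Bigr)=0.$$
This proves the claim. Taking $C=\bar G$ shows that $\mathfrak A$ has no scaffold.

**Nonrepresentability.** Let $\theta:\bar G\to C$ be injective on $V$, with $C$ compact Hausdorff. Replace $C$ by the closure of the image, and identify $V$ with $\theta(V)$. Then $V$ is central in $C$.

Suppose $\rho$ is a representation of $\mathfrak A$. Since all $A_{xy}$ are nonempty, there are points $u_1,\dots,u_6$ with $(u_x,u_y)\in\rho(A_{xy})$ for all $x,y$. For $x<y$, the family
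$$\mathcal U_{xy}=\{X\subseteq A_{xy}:(u_x,u_y)\in\rho(X)\}$$
is an ultrafilter on $\bar G/V_{xy}$. Its image in the compact space $C/V_{xy}$ converges to some $g_{xy}V_{xy}$.

By the claim, these limits violate (5) for some $x<y<z$. That congruence is a closed condition, so it fails on a product of three neighbourhoods of the limits. Their preimages $X\in\mathcal U_{xy}$, $Y\in\mathcal U_{yz}$ and $Z\in\mathcal U_{xz}$ satisfy $(X;Y)\cap Z=\varnothing$. But $(u_x,u_z)\in\rho((X;Y)\cap Z)$, a contradiction. ∎

**Proof of Theorem B.** For finite solvable groups, Proposition 4.4 gives (a)⇒(d), and (d)⇒(b) is immediate. For nilpotent groups, Corollary 4.2 and Theorem A give (a)⇒(b). The implication (b)⇒(c) is trivial.

For (c)⇒(a), it suffices to supply the homomorphism in Proposition 5.2. If $\bar G$ is finite or finitely generated nilpotent, it is residually finite, so $V$ embeds in a finite quotient. If $\bar G$ is abelian, an embedding of $V$ in the divisible group $(\mathbb R/\mathbb Z)^3$ extends to a homomorphism on $\bar G$.

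The last assertion follows from Corollary 4.2, assertion 3 of Theorem A, and the first part of Proposition 5.2. ∎

**Proof of Corollary C.** If all members of $S$ are cube-free, use Theorem 2.1, Corollary 4.2 and Theorem A. If $p^3$ divides $n\in S$, apply Proposition 5.2 to $\mathbb Z_p^3\times\mathbb Z_{n/p^3}$. ∎

## 6. Solvability cannot be omitted

We prove the first part of Theorem D, using a bilinear obstruction. Throughout this section, $F=\mathbb F_3$ and $Q$ is the alternating group of degree 6.

**Lemma 6.1.** *There are finite-dimensional $FQ$-modules $E,E',S$, nonzero invariant functionals $\varepsilon:E\to F$ and $\varepsilon':E'\to F$, and an equivariant bilinear map $\beta:E\times E'\to S$ such that:*

1. *$\ker\varepsilon$, $\ker\varepsilon'$ and $S$ have no trivial composition factor;*
2. *$\beta(t,t')\ne0$ whenever $\varepsilon(t)=\varepsilon'(t')=1$.*

*Proof.* Let $\Omega$ be the natural six-point $Q$-set. Let $\Omega'$ be its twist by an automorphism interchanging the two classes of elements of order 3. Let $M$ and $M'$ be the quotients of $F^\Omega$ and $F^{\Omega'}$ by the constant vectors, and write $e_i$ and $e'_j$ for the images of the basis vectors. The coordinate sum defines a functional $\Sigma$ on each quotient.

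An element of order 5 acts semisimply and has a two-dimensional fixed space on each permutation module. Consequently it fixes no nonzero vector of $\ker\Sigma$ in $M$ or $M'$. These four-dimensional kernels therefore have no trivial composition factor.

Let $R$ be the Specht module $S^{(4,2)}$ over $F$. It is the span of the polynomials $(X_i-X_j)(X_k-X_l)$ with distinct indices. The corresponding ordinary character $\chi$ is irreducible on $Q$ and has degree 9. Since $|Q|=9\cdot40$, it has 3-defect zero. By the Brauer–Nesbitt theorem on characters of defect zero, $R$ is a simple projective $FQ$-module.

**The first map.** For $m,n\in M$ and distinct $i,j,k,l$, put
$$\beta_1(m,n)_{ijkl}=(m_i-m_j)(n_k-n_l)+(m_k-m_l)(n_i-n_j).$$
These coordinate forms are the polarizations of the polynomials spanning $R$. So the values of $\beta_1$ span a module isomorphic to the dual $R^*$.

Suppose $\Sigma m=\Sigma n=1$ and $\beta_1(m,n)=0$. We claim that $m$ is one of the $e_i$. The condition $\Sigma m=1$ forces the multiplicities of the three values among the coordinates of $m$ to be pairwise incongruent modulo 3. Up to permuting coordinates and adding a constant, $m$ is therefore one of
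$$(0,0,0,0,0,1),\qquad(0,0,0,2,2,0),\qquad(0,0,0,1,1,2).$$
In the last two cases, write $m=(0,0,0,a,a,b)$ with $a\ne0$. The coordinates $(4,j,k,l)$ with $\{j,k,l\}=\{1,2,3\}$ give $n_1=n_2=n_3$, and we normalize this value to $0$. The coordinates $(4,1,5,2)$, $(4,1,6,2)$ and $(5,1,6,2)$ give
$$n_4+n_5=0,\qquad an_6+bn_4=0,\qquad an_6+bn_5=0.$$
Hence $n_6=0$ and $\Sigma n=0$, a contradiction. This proves the claim.

**The second map.** The permutation character of $\Omega\times\Omega'$ has value 36 at the identity, 4 on the 45 involutions, 1 on the 144 elements of order 5, and 0 elsewhere. On the first three kinds of element, $\chi$ has values $9,1,-1$. The multiplicities of the trivial character and of $\chi$ are therefore
$$\frac{36+180+144}{360}=1,\qquad\frac{324+180-144}{360}=1.$$
Thus $Q$ is transitive on $\Omega\times\Omega'$, and $R$ is a composition factor of $F^\Omega\otimes F^{\Omega'}$. Being projective, and hence injective, $R$ is a direct summand. Projection onto $R$ kills the six-dimensional submodules in which one tensor factor is constant. It induces a nonzero equivariant bilinear map $\beta_2:M\times M'\to R$. By transitivity, $\beta_2(e_i,e'_j)\ne0$ for all $i,j$.

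In fact $\beta_2(e_i,n')\ne0$ whenever $\Sigma n'=1$. Otherwise, average $n'$ over a subgroup of order 5 fixing $i$. The only vector of $M'$ fixed by this subgroup and having sum 1 is $e'_j$, where $j$ is its fixed point in $\Omega'$. We would get $\beta_2(e_i,e'_j)=0$.

Now take
$$E=M,\qquad E'=\{(n,n')\in M\oplus M':\Sigma n=\Sigma n'\},\qquad S=R^*\oplus R,$$
with $\varepsilon=\Sigma$, $\varepsilon'(n,n')=\Sigma n$, and $\beta(m,(n,n'))=(\beta_1(m,n),\beta_2(m,n'))$. Both assertions follow. ∎

**Proof of Theorem D, part 1.**

**A planar configuration.** Let $P=\{0,1,2,3\}$ and $W=F^2$. Put
$$(w_0,w_1,w_2,w_3)=\bigl((0,0),(1,0),(0,1),(1,1)\bigr),\qquad(\nu_0,\nu_1,\nu_2,\nu_3)=(1,-1,-1,1).$$
For nonempty $\alpha\subseteq P$, let $U_\alpha$ be the span of the $w_i-w_j$ with $i,j\in\alpha$, and let $W_\alpha=W/U_\alpha$. Then $W_\alpha=0$ if $|\alpha|\ge3$.

The formula $\lambda_{ij}(w)=\nu_i\nu_j\det(w_j-w_i,w)$ defines a functional on $W_{ij}$, nonzero for $i\ne j$. We also apply it to the corresponding factor of a tensor product. As functionals on $W$, these satisfy $\lambda_{ji}=-\lambda_{ij}$ and $\sum_j\lambda_{ij}=0$. Hence
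$$\sum_{i<j}\lambda_{ij}\bigl(f(i)-f(j)\bigr)=0\quad\text{for every }f:P\to W\otimes S.\tag{7}$$
Choose $\zeta_{01}=-\zeta_{10}\in W$ with $\lambda_{01}(\zeta_{01})=1$, and let all other $\zeta_{ij}$ be zero. Then $\zeta_{ij}+\zeta_{jk}=\zeta_{ik}$ in $W_{ijk}$ for all $i,j,k$.

**The algebra.** Let $I=P\times P$, with elements $x=(x_1,x_2)$. For nonempty $\sigma\subseteq I$ with projections $\alpha,\alpha'$, make
$$K_\sigma=(W_\alpha\otimes E)\times(W_{\alpha'}\otimes E')\times(W_\alpha\otimes W_{\alpha'}\otimes S)$$
a group by
$$(u,u',s)(v,v',r)=\bigl(u+v,\ u'+v',\ s+r+\beta(u,v')\bigr).$$
Here $\beta(w\otimes t,w'\otimes t')=w\otimes w'\otimes\beta(t,t')$. The group $Q$ acts on $K_\sigma$ through the three modules. The functionals $\varepsilon,\varepsilon'$ define a surjective homomorphism
$$K_\sigma\rtimes Q\longrightarrow W_\alpha\times W_{\alpha'}.$$
Let $\mathcal G_\sigma(x,y)$ be its fibre over $(\zeta_{x_1y_1},\zeta_{x_2y_2})$. Group multiplication makes $\mathcal G_\sigma$ a connected groupoid, and the quotient maps give functors that are surjective on hom-sets.

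All the groups $G_x$ are copies of
$$G=\bigl((W\otimes\ker\varepsilon)\times(W\otimes\ker\varepsilon')\times(W\otimes W\otimes S)\bigr)\rtimes Q,$$
with the multiplication just defined. The kernel $H_x(\sigma)$ is
$$(U_\alpha\otimes\ker\varepsilon)\times(U_{\alpha'}\otimes\ker\varepsilon')\times\bigl((U_\alpha\otimes W+W\otimes U_{\alpha'})\otimes S\bigr).$$
Since $U_\alpha=\sum_{y\in\sigma}U_{x_1y_1}$, and likewise for $\alpha'$, condition (4) holds. Lemma 5.1 gives a finite measurable algebra.

The group $G$ has a normal series with factors
$$W\otimes W\otimes S,\qquad W\otimes(\ker\varepsilon\oplus\ker\varepsilon'),\qquad Q.$$
By Lemma 6.1 and the simplicity of $Q$, it has no central chief factor. So every quotient of $G$ has trivial centre.

**There is no scaffold.** Suppose $(\gamma_{xy})$ is a scaffold. For any $h_x\in G$, so is $(h_x\gamma_{xy}h_y^{-1})$. We use this freedom twice.

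First, the $Q$-components satisfy $q_{xy}q_{yz}=q_{xz}$. Taking $h_x=q_{ox}$ for a fixed $o\in I$ makes them trivial. We may thus write $\gamma_{xy}=(u_{xy},u'_{xy},s_{xy})$.

Second, take
$$h_x=\bigl(u_{(x_1,0),x},\ u'_{(0,x_2),x},\ 0\bigr),$$
which lies in $G$ because $\zeta_{ii}=0$. By the scaffold equations, the new first coordinate of $\gamma_{xy}$ is
$$u_{(x_1,0),x}+u_{xy}-u_{(y_1,0),y}=u_{(x_1,0),(y_1,0)}\quad\text{in }W_{x_1y_1}\otimes E.$$
The second coordinate behaves similarly. So we may assume that
$$\gamma_{xy}=(u_{x_1y_1},\,u'_{x_2y_2},\,s_{xy}),\qquad u_{ii}=0,\quad u'_{kk}=0.$$

For $i<j$ and $k<l$, compare the two paths from $(i,k)$ to $(j,l)$, through $(j,k)$ and through $(i,l)$. Their composites agree in the groupoid on these four points. Thus, in $W_{ij}\otimes W_{kl}\otimes S$,
$$\beta(u_{ij},u'_{kl})=\bigl(s_{(i,l),(j,l)}-s_{(i,k),(j,k)}\bigr)+\bigl(s_{(i,k),(i,l)}-s_{(j,k),(j,l)}\bigr).$$
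Apply $\lambda_{ij}\otimes\lambda_{kl}$ and sum over $i<j$ and $k<l$. We have $s_{(i,k),(j,k)}\in W_{ij}\otimes W\otimes S$. So for fixed $i,j$, the first bracket sums to zero by (7). Likewise the second bracket sums to zero for fixed $k,l$. Hence $\beta(t,t')=0$, where
$$t=\sum_{i<j}\lambda_{ij}(u_{ij}),\qquad t'=\sum_{k<l}\lambda_{kl}(u'_{kl}).$$
But $\varepsilon(t)=\varepsilon'(t')=\sum_{i<j}\lambda_{ij}(\zeta_{ij})=1$, contrary to Lemma 6.1.

Every representation of a finite relation algebra is complete. By Theorem 2.1, the algebra is not representable. ∎

## 7. Atomicity cannot be omitted

**Proof of Theorem D, part 2.** Carry out the construction of Proposition 5.2 with $G=\bar G=C=(\mathbb R/\mathbb Z)^3$ and with $V$ its 2-torsion subgroup. Choose a dense infinite cyclic subgroup $L\le C$.

Let $B$ be the subset of $\bigsqcup A_{xy}$ obtained by replacing every diagonal block $A_{xx}=C$ with $L$. Give the diagonal blocks the discrete topology, the other blocks $C/V_{xy}$ their compact topology, and $B$ the disjoint union topology. For $X,Y\subseteq B$, put $X\circ Y=XY\cap B$.

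For open sets $X,Y,Z\subseteq B$, we claim:

- (i) $X\circ Y$ is open;
- (ii) $(X\circ Y)\circ Z=XYZ\cap B=X\circ(Y\circ Z)$;
- (iii) $\overline X\circ Y$ and $X\circ\overline Y$ are contained in $\overline{X\circ Y}$.

It suffices to treat $X,Y,Z$ contained in the blocks indexed by $(x,y),(y,z),(z,w)$. Lifted to $C$, products are sumsets translated by a coset of a finite subgroup. For open $O,O'\subseteq C$, density gives
$$(O\cap L)+O'=O+O'=\overline O+O'.\tag{8}$$

For (i), either the target block is discrete or one factor lifts to an open subset of $C$.

For the first equality in (ii), we have $XY\subseteq B$ unless $x=z\ne y$. In that case $XY$ is open in $C$. The equality then follows from (8) if $w\ne x$, and from $Z\subseteq L$ if $w=x$.

For the first inclusion in (iii), use discreteness if $x=y$, continuity of translations if $x\ne y=z$, and (8) otherwise. The remaining assertions follow by taking converses.

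On the Boolean algebra of regular open subsets of $B$, define
$$X;Y=\operatorname{int}\overline{X\circ Y},$$
with the inherited converse and identity. By (i)–(iii), this operation is associative and distributes over joins. An open set is disjoint from $X;Y$ exactly when it is disjoint from $X\circ Y$, so the cycle law is inherited. The identity and involution laws are immediate. We obtain a relation algebra.

The points of the diagonal blocks are functional atoms. So the algebra is measurable, with six groups isomorphic to $L\cong\mathbb Z$. The other blocks contain no atoms.

Finally, a representation would give ultrafilters $\mathcal U_{xy}$ of regular open subsets of $C/V_{xy}$, as in Proposition 5.2. By compactness, the closures of the members of $\mathcal U_{xy}$ have a common point. Every regular open neighbourhood of that point meets all members of $\mathcal U_{xy}$, and so belongs to it. Regular open sets form a base, so the last paragraph of that proof applies unchanged and gives a contradiction. ∎
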